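\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{leftmargin=1.8em}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\pth}{\mathfrak{p}^{\theta}}
\newcommand{\W}{\mathsf{W}_p^p}
\newcommand{\SW}{\underline{\mathsf{W}}_p^p}
\newcommand{\dconv}{\stackrel{d}{\to}}
\newcommand{\pconv}{\stackrel{\Prob}{\to}}

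\begin{document}

\title[Elementary inference with sliced Wasserstein distances]{Elementary inference with\\ sliced Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Kato, Rioux, and Sadhu proved that the empirical average-sliced $p$-Wasserstein cost, $p>1$, is asymptotically normal, semiparametrically efficient, and amenable to the bootstrap. This work gives an elementary proof of their theorem in both the one- and two-sample settings. We write the cost as an integral of positive parts of differences of distribution functions, and linearize the positive part under the integral sign. The remainder is controlled by the variance of a binomial variable and dominated convergence. No empirical process theory, functional delta method, or stability theorem for dual potentials is involved. One further estimate replaces compact support by finite moments of order $2p+\epsilon$. We also give a short direct proof of the general limit theorem for Lipschitz functionals on which the original argument rests.
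\end{abstract}

\maketitle

\section{Introduction}

Optimal transport (OT) distances are hard to estimate in high dimensions. Slicing \cite{RPDB11} avoids this difficulty by comparing one-dimensional projections. For $1<p<\infty$, the $p$th power of the average-sliced Wasserstein distance between probability measures $\mu,\nu$ on $\R^d$ is
\[
\SW(\mu,\nu):=\int_{\sph}\W(\mu^\theta,\nu^\theta)\,d\sigma(\theta),
\]
where $\mathsf{W}_p$ is the $p$-Wasserstein distance, $\mu^\theta$ is the image of $\mu$ under $\pth(x)=\theta^\intercal x$, and $\sigma$ is the uniform distribution on the unit sphere.

Goldfeld, Kato, Rioux, and Sadhu \cite[Theorem 1]{GKRS22} established a central limit theorem (CLT), efficiency, and bootstrap consistency for the plug-in estimator of $\SW(\mu,\nu)$. Their proof shows that the cost is Lipschitz for the sup-norm over a class of projected Lipschitz functions, and bounds the bracketing entropy of that class. It differentiates the cost by means of the stability theorem for OT potentials of \cite{dBGL21}, and concludes with the functional delta method and its bootstrap version. The other proofs we know of, reviewed in Section~\ref{sec:lit}, also rely on a uniform CLT or on convergence of empirical potentials.

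The present paper shows that none of these tools is needed. Its contents are as follows.
\begin{itemize}
\item \textbf{Linearization (Section~\ref{sec:lin}):} A classical identity expresses $\W(\mu^\theta,\nu^\theta)$ as the integral of $(D)_+$, where $D$ is a difference of two distribution functions and is thus linear in $(\mu,\nu)$. The positive part is affine away from the origin, so the cost is linear to first order whenever the relevant zeros of $D$ form a null set. Connectedness of the support guarantees this.
\item \textbf{Inference (Section~\ref{sec:inf}):} Applying this one expansion to empirical measures, bootstrap measures, and parametric submodels proves all of \cite[Theorem 1]{GKRS22}. We then extend the result to unbounded distributions.
\item \textbf{Lipschitz functionals (Section~\ref{sec:gen}):} The general framework of \cite[Proposition 1]{GKRS22} plays no role in our proof. As it is the other central result of that paper, we show that it too can be proved without the delta method.
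\end{itemize}

The closest precedent for our argument is the case $p=1$. There the cost is the $L^1$ distance between distribution functions, a fact exploited in \cite{dBGM99} and \cite[Theorem 3]{GKRS22}. Our observation is that distribution functions serve equally well for $p>1$, once they are evaluated at two different points.

Section~\ref{sec:bg} fixes notation and definitions, and Section~\ref{sec:concl} offers concluding remarks. The complete proof of the main theorem is in Appendix~\ref{app:main}. Appendices~\ref{app:unb} and~\ref{app:gen} prove the two supplementary results.

\section{Background and Preliminaries}\label{sec:bg}

\subsection{Notation}
We write $\cP(S)$ for the Borel probability measures on $S$, and $\cP_p(\R^d)$ for those on $\R^d$ with finite $p$th moment. The support of $\rho$ is $\supp(\rho)$, and $\rho(h)=\int h\,d\rho$. The distribution function of $\rho^\theta$ is $F_\rho(s;\theta)=\rho(\{x:\theta^\intercal x\le s\})$, which is jointly measurable in $(s,\theta)$. Set $a_+=a\vee0$ and $(h_1\oplus h_2)(x,y)=h_1(x)+h_2(y)$.

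Let $\hat\mu_n$ and $\hat\nu_n$ be the empirical measures of independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. Given the data, draw independent i.i.d.\ samples $X_1^B,\dots,X_n^B\sim\hat\mu_n$ and $Y_1^B,\dots,Y_n^B\sim\hat\nu_n$, with empirical measures $\hat\mu_n^B$ and $\hat\nu_n^B$. Conditional probability given the data is denoted by $\Prob^B$, while $\E$ averages over both the data and the resampling.

\subsection{Wasserstein distances}
Fix $1<p<\infty$ and let $c(s,t)=|s-t|^p$. For $\alpha,\beta\in\cP_p(\R)$, the cost $\W(\alpha,\beta)$ is the infimum of $\E[c(X,Y)]$ over all couplings $X\sim\alpha$, $Y\sim\beta$. The $c$-transform of $\varphi:\R\to[-\infty,\infty)$ is $\varphi^c(t)=\inf_s[c(s,t)-\varphi(s)]$. An \emph{OT potential} from $\alpha$ to $\beta$ is a function $\varphi\in L^1(\alpha)$ that is itself a $c$-transform and attains the Kantorovich dual problem; one exists by \cite[Theorem 5.10]{Vil09}. Thus $\varphi$ is upper semicontinuous, and $\psi=\varphi^c\in L^1(\beta)$ satisfies
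\begin{equation}\label{eq:dual}
\varphi\oplus\psi\le c,\qquad \alpha(\varphi)+\beta(\psi)=\W(\alpha,\beta).
\end{equation}
Potentials appear below only because the limit variances are stated in terms of them.

\subsection{Semiparametric efficiency}
We use the same tangent spaces as \cite{GKRS22}; see \cite[Chapter 25]{vdV98} for background. Let $\dot\cP_\mu$ be the space of bounded measurable functions with $\mu$-mean zero. Each $h\in\dot\cP_\mu$ is the score of the submodel $u\mapsto(1+uh)\mu$. Suppose the right derivative at $u=0$ of a functional along these submodels is $\dot\kappa(h)$, with $\dot\kappa$ continuous and linear on $L^2(\mu)$. Its \emph{efficiency bound} at $\mu$ is then $\sup_{h\ne0}\dot\kappa(h)^2/\|h\|_{L^2(\mu)}^2$. In the two-sample problem the submodels are $(1+uh_1)\mu\otimes(1+uh_2)\nu$, with scores $h_1\oplus h_2\in L^2(\mu\otimes\nu)$ for $h_1\in\dot\cP_\mu$ and $h_2\in\dot\cP_\nu$.

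\section{Linearization via Distribution Functions}\label{sec:lin}

\subsection{Background}
Define a measure on $\R^2$ and a function of $(s,t)\in\R^2$ by
\[
dm=p(p-1)|s-t|^{p-2}\,ds\,dt,\qquad D^\theta_{\rho,\tau}(s,t)=\sign(t-s)\big[F_\rho(s;\theta)-F_\tau(t;\theta)\big].
\]
Because $p>1$, the measure $m$ is locally finite, with $m([-M,M]^2)=2(2M)^p$.

\begin{lemma}[Integral representation]\label{lem:rep}
For $\rho,\tau\in\cP_p(\R^d)$ and $\theta\in\sph$,
\[
\W(\rho^\theta,\tau^\theta)=\int_{\R^2}\big(D^\theta_{\rho,\tau}\big)_+\,dm .
\]
If $\rho,\tau$ are supported in $\{\|x\|\le M\}$, the integrand vanishes outside $[-M,M]^2$.
\end{lemma}

This identity is not new. Formulas of its kind go back to \cite{Dal56,CSS76}; see also \cite[Section 2]{BL19}. Representations by distribution functions were recently used to compute sliced distances in \cite{VMK26}.

\subsection{First-order expansion}
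Let $\mu,\nu$ be supported in $K=\{\|x\|\le M\}$, and put $Q=[-M,M]^2$ and $A_\theta=\{D^\theta_{\mu,\nu}>0\}\subset Q$. Formal differentiation of Lemma~\ref{lem:rep} suggests the influence functions
\begin{equation}\label{eq:infl}
\begin{split}
f^\theta(x)&=\int_{A_\theta}\sign(t-s)\big[\ind\{\theta^\intercal x\le s\}-F_\mu(s;\theta)\big]\,dm(s,t),\\
g^\theta(y)&=\int_{A_\theta}\sign(t-s)\big[F_\nu(t;\theta)-\ind\{\theta^\intercal y\le t\}\big]\,dm(s,t).
\end{split}
\end{equation}
These are bounded by $m(Q)$, jointly measurable in the direction and the point, and centered under $\mu$ and $\nu$, respectively. Set $f=\int f^\theta d\sigma(\theta)$ and $g=\int g^\theta d\sigma(\theta)$.

\begin{proposition}[Linearization]\label{prop:lin}
Suppose that $\supp(\mu)$ is connected. Let $\epsilon_n>0$ tend to zero, and let $\mu_n,\nu_n$ be random probability measures on $K$ such that, for every closed half-space $H$,
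\begin{equation}\label{eq:var}
\E\big[(\mu_n(H)-\mu(H))^2\big]\le\epsilon_n^2\,\mu(H)\mu(H^c),\qquad
\E\big[(\nu_n(H)-\nu(H))^2\big]\le\epsilon_n^2\,\nu(H)\nu(H^c).
\end{equation}
Then, for every $\theta\in\sph$,
\begin{align}
\W(\mu_n^\theta,\nu_n^\theta)&=\W(\mu^\theta,\nu^\theta)+\mu_n(f^\theta)+\nu_n(g^\theta)+R_n(\theta),\label{eq:exp1}\\
\SW(\mu_n,\nu_n)&=\SW(\mu,\nu)+\mu_n(f)+\nu_n(g)+R_n,\label{eq:exp2}
\end{align}
where the remainders are nonnegative and have expectation $o(\epsilon_n)$.
\end{proposition}

The proof bounds the remainder at each point $(s,t)$ separately, so no supremum over half-spaces arises. The device is familiar from least absolute deviation regression \cite{Pol91}. Condition \eqref{eq:var} is trivial for $\nu_n=\nu$, and it holds in three further cases, which we state for $\mu$.

\begin{example}[Admissible perturbations]\label{ex}
Write $V=\mu(H)\mu(H^c)$.
\begin{enumerate}[label=(\alph*)]
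\item For $\mu_n=\hat\mu_n$, the mean squared error in \eqref{eq:var} is $V/n$.
\item For $\mu_n=\hat\mu_n^B$, it is $\E[\hat\mu_n(H)\hat\mu_n(H^c)]/n+V/n\le2V/n$.
\item For $\mu_n=(1+u_nh)\mu$ with $h\in\dot\cP_\mu$ and $u_n\downarrow0$, it is $u_n^2\Cov_\mu(h,\ind_H)^2\le u_n^2\mu(h^2)V$.
\end{enumerate}
\end{example}

\section{Inference for Sliced Wasserstein Distances}\label{sec:inf}

\subsection{Literature review}\label{sec:lit}
Limit laws for $\SW$ with $p>1$ have been obtained in three ways. The first, in \cite{MBW22}, combines the Donsker property of half-spaces with the delta method for quantile functions, and needs lower bounds on the projected densities. The second combines duality, a uniform CLT over a class of potentials, and the delta method. It is followed in \cite{GKRS22,XNW22,HMWM23} for compactly supported distributions, and the last two papers obtain limits uniformly over directions. The third, in \cite{RVdBL25}, uses the Efron--Stein inequality and convergence of empirical potentials. It allows unbounded supports but yields a CLT centered at the mean of the estimator. Removing the bias is a separate step, which requires regularity of densities already for $d=1$; see the survey \cite{dBGLR25}. Convergence rates under moment assumptions alone are studied in \cite{Tra26}.

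\subsection{Statistical analysis}
For each $\theta$, let $\varphi^\theta$ be any OT potential from $\mu^\theta$ to $\nu^\theta$, and let $\psi^\theta=[\varphi^\theta]^c$. Define
\begin{align*}
v_p^2&=\iint\Cov_\mu\big(\varphi^\theta\circ\pth,\varphi^\vartheta\circ\mathfrak{p}^\vartheta\big)\,d\sigma(\theta)\,d\sigma(\vartheta),\\
w_p^2&=\iint\Cov_\nu\big(\psi^\theta\circ\pth,\psi^\vartheta\circ\mathfrak{p}^\vartheta\big)\,d\sigma(\theta)\,d\sigma(\vartheta).
\end{align*}

\begin{theorem}[Limit distribution, efficiency, and bootstrap consistency]\label{thm:main}
Let $1<p<\infty$, and let $\mu,\nu\in\cP(\R^d)$ be compactly supported with $\supp(\mu)$ connected. Then $\varphi^\theta$ is unique on $\supp(\mu^\theta)$ up to an additive constant, $v_p^2$ and $w_p^2$ are well defined and finite, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\sqrt n\big(\SW(\hat\mu_n,\nu)-\SW(\mu,\nu)\big)\dconv N(0,v_p^2)$, and $v_p^2$ is the efficiency bound for $\SW(\cdot,\nu)$ at $\mu$. If $v_p^2>0$, then
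\[
\sup_{z\in\R}\Big|\Prob^B\Big(\sqrt n\big(\SW(\hat\mu_n^B,\nu)-\SW(\hat\mu_n,\nu)\big)\le z\Big)-\Prob\big(N(0,v_p^2)\le z\big)\Big|\pconv0.
\]
\item We have $\sqrt n\big(\SW(\hat\mu_n,\hat\nu_n)-\SW(\mu,\nu)\big)\dconv N(0,v_p^2+w_p^2)$, and $v_p^2+w_p^2$ is the efficiency bound for $\SW$ at $(\mu,\nu)$. If $v_p^2+w_p^2>0$, then
\[
\sup_{z\in\R}\Big|\Prob^B\Big(\sqrt n\big(\SW(\hat\mu_n^B,\hat\nu_n^B)-\SW(\hat\mu_n,\hat\nu_n)\big)\le z\Big)-\Prob\big(N(0,v_p^2+w_p^2)\le z\big)\Big|\pconv0.
\]
\end{enumerate}
\end{theorem}

The three assertions in each part match the three cases of Example~\ref{ex}. Cases (a) and (b) reduce the CLT and the bootstrap to the same statements for the sample mean of a bounded variable. Case (c) gives the derivative along submodels. This derivative yields the efficiency bound and, when compared with \eqref{eq:dual}, identifies $f^\theta$ and $g^\theta$ with the centered potentials.

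\begin{remark}[Comparison with \cite{GKRS22}]
Theorem~\ref{thm:main} contains \cite[Theorem 1]{GKRS22}, which requires $\mu$, and in Part (ii) also $\nu$, to be absolutely continuous with convex support. That connectedness suffices for the CLT was shown in \cite{XNW22}. It cannot simply be dropped: for $d=1$ and $\mu=\nu=(\delta_0+\delta_1)/2$, we have $\SW(\hat\mu_n,\nu)=|\hat\mu_n(\{0\})-1/2|$, whose limit law is not Gaussian.
\end{remark}

Compactness serves mainly to make $m(Q)$ finite. A dominating function can take its place.

\begin{theorem}[Unbounded supports]\label{thm:unb}
Let $1<p<\infty$, let $\mu,\nu\in\cP(\R^d)$ with $\supp(\mu)$ connected, and set $\Lambda(r)=(\mu+\nu)(\{\|x\|\ge r\})$. Suppose that
\begin{equation}\label{eq:tail}
\int_0^\infty r^{p-1}\sqrt{\Lambda(r)}\,dr<\infty,
\end{equation}
as is the case if $\mu,\nu\in\cP_{2p+\epsilon}(\R^d)$ for some $\epsilon>0$. Then $v_p^2$ and $w_p^2$ are well defined and finite, and Parts (i) and (ii) of Theorem~\ref{thm:main} hold.
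\end{theorem}

\begin{remark}[Comparison with \cite{RVdBL25}]
Theorem~\ref{thm:unb} centers at the population cost with no assumption on densities. To our knowledge this is new. The moment order $2p$ cannot be lowered, since for $d=1$ and $\nu=\delta_0$ the estimator is the sample mean of $|X_i|^p$.
\end{remark}

\section{General Lipschitz Functionals}\label{sec:gen}

Let $\cF$ be a class of Borel functions on a topological space $S$, with a finite envelope. Let $\cP_0\subset\cP(S)$ be a convex set that contains $\mu$ and whose members integrate the envelope. We view each $\rho\in\cP_0$ as an element of $\ell^\infty(\cF)$, with norm $\|\rho\|_\cF=\sup_{h\in\cF}|\rho(h)|$. Convergence in distribution is understood as in \cite[Chapter 1.3]{vdVW96}.

\begin{proposition}[{Limit distributions; \cite[Proposition 1]{GKRS22}}]\label{prop:gen}
Let $\delta$ map $\cP_0$ into a Banach space, and let $\mu_n$ be random measures with values in $\cP_0$. Assume that:
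\begin{enumerate}[label=(\alph*)]
\item $Z_n:=\sqrt n(\mu_n-\mu)\dconv G$ in $\ell^\infty(\cF)$, with $G$ tight;
\item for some $\epsilon>0$ and $C<\infty$, $\|\delta(\rho)-\delta(\rho')\|\le C\|\rho-\rho'\|_\cF$ whenever $\rho,\rho'\in\cP_0$ are at distance less than $\epsilon$ from $\mu$;
\item $\delta'_\mu(\rho-\mu):=\lim_{u\downarrow0}u^{-1}[\delta(\mu+u(\rho-\mu))-\delta(\mu)]$ exists for every $\rho\in\cP_0$.
\end{enumerate}
Then $\delta_\mu'$ has a unique continuous, positively homogeneous extension to the closure $\mathcal T$ of the cone $\mathcal K=\{r(\rho-\mu):r>0,\ \rho\in\cP_0\}$, and $G\in\mathcal T$ a.s. Moreover,
\[
\sqrt n\big(\delta(\mu_n)-\delta(\mu)\big)-\delta'_\mu(Z_n)\to0
\]
in outer probability, and $\sqrt n(\delta(\mu_n)-\delta(\mu))\dconv\delta'_\mu(G)$.
\end{proposition}

The underlying fact, that equi-Lipschitz difference quotients converge uniformly on compact sets, is standard \cite{Sha90}. We apply it directly to a finite net for $G$.

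\section{Concluding Remarks}\label{sec:concl}

This work reduced inference for the average-sliced Wasserstein cost to inference for a sample mean, using one integral identity and a pointwise remainder bound. The proof is short because averaging over directions commutes with expectation. Maximizing over directions does not, and we have not reproved the max-sliced results of \cite{GKRS22,XNW22}. The smooth and entropic costs treated in \cite{GKRS22} are also outside the scope of this paper.

\appendix

\section{Proof of the Main Theorem}\label{app:main}

In the first two proofs $\theta$ is fixed, and we drop it from the distribution functions.

\subsection{Proof of Lemma \ref{lem:rep}}
For $x,y\in\R$, integrating twice gives
\[
|x-y|^p=m(\{(s,t):x\le s<t<y\})+m(\{(s,t):y\le t<s<x\}).
\]
By Tonelli's theorem, every coupling $(X,Y)$ of $\rho^\theta$ and $\tau^\theta$ therefore satisfies
\[
\E\big[|X-Y|^p\big]=\int_{s<t}\Prob(X\le s,\,Y>t)\,dm+\int_{t<s}\Prob(Y\le t,\,X>s)\,dm.
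\]
The two probabilities are at least $(F_\rho(s)-F_\tau(t))_+$ and $(F_\tau(t)-F_\rho(s))_+$, respectively. Equality holds for $X=F_\rho^{-1}(U)$ and $Y=F_\tau^{-1}(U)$ with $U$ uniform on $(0,1)$, because then $\{X\le s\}=\{U\le F_\rho(s)\}$ and $\{Y\le t\}=\{U\le F_\tau(t)\}$. This proves the formula. If $|X|,|Y|\le M$, both integrands vanish outside $[-M,M]^2$. \qed

\subsection{Proof of Proposition \ref{prop:lin}}
Put $a=D^\theta_{\mu,\nu}$ and $b_n=D^\theta_{\mu_n,\nu_n}-a$. Fubini's theorem gives $\mu_n(f^\theta)+\nu_n(g^\theta)=\int_{\{a>0\}}b_n\,dm$. Hence, by Lemma~\ref{lem:rep},
\[
R_n(\theta)=\int_Q\zeta_n\,dm,\qquad \zeta_n:=(a+b_n)_+-a_+-b_n\ind\{a>0\}.
\]
Now $\zeta_n$ equals $(-b_n-|a|)_+$ if $a>0$, and $(b_n-|a|)_+$ otherwise. So $0\le\zeta_n\le|b_n|\ind\{|b_n|>|a|\}$. By \eqref{eq:var} and Minkowski's inequality, $\E[b_n^2]\le\epsilon_n^2\gamma^2$, where
\[
\gamma(s,t):=\sqrt{F_\mu(s)(1-F_\mu(s))}+\sqrt{F_\nu(t)(1-F_\nu(t))}\le1 .
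\]
It follows that
\begin{equation}\label{eq:key}
\E[\zeta_n]\le\epsilon_n\gamma,\qquad\text{and}\qquad \E[\zeta_n]\le\frac{\epsilon_n^2\gamma^2}{|a|}\quad\text{if }a\ne0.
\end{equation}
Thus $\E[\zeta_n]/\epsilon_n$ is at most $1$, and tends to zero unless $a=0$ and $\gamma>0$. For $s\ne t$, this exception means that
\[
F_\mu(s)=F_\nu(t)\in(0,1).
\]
Since $\supp(\mu)$ is connected, $\supp(\mu^\theta)$ is an interval, so $F_\mu$ takes each value in $(0,1)$ at most once. For each $t$, the last display therefore holds for at most one $s$, and the exceptional set is $m$-null. Bounded convergence on $Q$ gives $\E[R_n(\theta)]=o(\epsilon_n)$. Since $\E[R_n(\theta)]\le m(Q)\epsilon_n$, bounded convergence on $\sph$ gives the same for $R_n=\int R_n(\theta)\,d\sigma(\theta)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:thm}
We prove Part (ii). For Part (i), replace $\hat\nu_n$ and $\hat\nu_n^B$ by $\nu$, and take $h_2=0$ in Step 2, so that all terms involving $g$ drop out of Steps 2--4.

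For $h_1\in\dot\cP_\mu$ and $h_2\in\dot\cP_\nu$, write $\mu_u=(1+uh_1)\mu$ and $\nu_u=(1+uh_2)\nu$.

\medskip
\underline{Step 1} (Variances). By \eqref{eq:exp1} and Example~\ref{ex}(c), as $u\downarrow0$,
\[
\W(\mu_u^\theta,\nu_u^\theta)-\W(\mu^\theta,\nu^\theta)=u\big[\mu(h_1f^\theta)+\nu(h_2g^\theta)\big]+o(u).
\]
By \eqref{eq:dual}, the left side is at least $u\big[\mu(h_1\cdot\varphi^\theta\circ\pth)+\nu(h_2\cdot\psi^\theta\circ\pth)\big]$. As $(h_1,h_2)$ can be replaced by $(-h_1,-h_2)$, the two brackets are equal. Since $h_1$ and $h_2$ are arbitrary,
\begin{equation}\label{eq:ident}
\varphi^\theta\circ\pth-f^\theta\ \text{ is constant $\mu$-a.e.},\qquad \psi^\theta\circ\pth-g^\theta\ \text{ is constant $\nu$-a.e.}
\end{equation}
The integrands defining $v_p^2$ and $w_p^2$ are thus $\mu(f^\theta f^\vartheta)$ and $\nu(g^\theta g^\vartheta)$, which are bounded and measurable in $(\theta,\vartheta)$. By Fubini's theorem, $v_p^2=\mu(f^2)$ and $w_p^2=\nu(g^2)$.

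\medskip
\underline{Step 2} (Efficiency). By \eqref{eq:exp2} and Example~\ref{ex}(c), the right derivative of $\SW(\mu_u,\nu_u)$ at $u=0$ is
\[
\mu(h_1f)+\nu(h_2g)=\langle h_1\oplus h_2,\,f\oplus g\rangle_{L^2(\mu\otimes\nu)}.
\]
The function $f\oplus g$ belongs to the tangent space. By the Cauchy--Schwarz inequality, the efficiency bound is $\|f\oplus g\|^2_{L^2(\mu\otimes\nu)}=v_p^2+w_p^2$.

\medskip
\underline{Step 3} (Limit distribution). By \eqref{eq:exp2} and Example~\ref{ex}(a),
\[
\sqrt n\big(\SW(\hat\mu_n,\hat\nu_n)-\SW(\mu,\nu)\big)=\frac1{\sqrt n}\sum_{i=1}^n\big[f(X_i)+g(Y_i)\big]+o_\Prob(1).
\]
The classical CLT gives the limit $N(0,v_p^2+w_p^2)$.

\medskip
\underline{Step 4} (Bootstrap). Apply \eqref{eq:exp2} in cases (a) and (b) of Example~\ref{ex} and subtract:
\[
\sqrt n\big(\SW(\hat\mu^B_n,\hat\nu^B_n)-\SW(\hat\mu_n,\hat\nu_n)\big)=T_n+e_n,\qquad \E[|e_n|]\to0,
\]
where $T_n=n^{-1/2}\sum_{i=1}^n[f(X_i^B)-\hat\mu_n(f)+g(Y_i^B)-\hat\nu_n(g)]$. Given the data, the summands are i.i.d., centered, and uniformly bounded. Their variance $\Var_{\hat\mu_n}(f)+\Var_{\hat\nu_n}(g)$ tends a.s.\ to $v_p^2+w_p^2>0$. By Lindeberg's CLT and continuity of the normal distribution function, the Kolmogorov distance $\Delta_n$ between the conditional law of $T_n$ and $N(0,v_p^2+w_p^2)$ tends to zero a.s. For any $\eta>0$, the same distance for $T_n+e_n$ is at most
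\[
\Delta_n+\Prob^B(|e_n|>\eta)+\eta\,(v_p^2+w_p^2)^{-1/2}.
\]
The middle term has expectation at most $\E[|e_n|]/\eta\to0$. Letting $\eta\downarrow0$ proves the claim.

\medskip
\underline{Step 5} (Uniqueness at every point). It remains to strengthen \eqref{eq:ident}. Since $m$ charges no line, \eqref{eq:infl} shows that $f^\theta=\phi\circ\pth$ with $\phi$ continuous. Add a constant to $\varphi^\theta$ so that $\varphi^\theta=\phi$ holds $\mu^\theta$-a.e. By \eqref{eq:dual}, an optimal coupling of $\mu^\theta$ and $\nu^\theta$ is concentrated on the pairs $(s,t)\in Q$ with $\varphi^\theta(s)=\phi(s)=c(s,t)-\psi^\theta(t)$. Given $s\in\supp(\mu^\theta)$, choose such pairs $(s_k,t_k)$ with $s_k\to s$. Then
\[
\varphi^\theta(s)\le c(s,t_k)-\psi^\theta(t_k)=\phi(s_k)+c(s,t_k)-c(s_k,t_k)\to\phi(s),
\]
while upper semicontinuity gives $\varphi^\theta(s)\ge\lim_k\varphi^\theta(s_k)=\phi(s)$. So $\varphi^\theta=\phi$ on $\supp(\mu^\theta)$. \qed

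\section{Proof of Theorem \ref{thm:unb}}\label{app:unb}

Condition \eqref{eq:tail} implies $\mu,\nu\in\cP_p(\R^d)$. Since $m([-r,r]^2)=2(2r)^p$, it also says that $L(s,t):=\sqrt{\Lambda(|s|\vee|t|)}$ is $m$-integrable. We first prove the conclusion of Proposition~\ref{prop:lin} for the perturbations of Example~\ref{ex}. For large $n$, these also satisfy $\E[\mu_n(B)]\le2\mu(B)$ and $\E[\nu_n(B)]\le2\nu(B)$ for all Borel sets $B$. In the notation of that proof, we claim that
\begin{equation}\label{eq:dom}
\gamma\le2L\quad\text{on }A_\theta,\qquad\qquad \E[\zeta_n]\le\sqrt{12}\,\epsilon_nL\quad\text{$m$-a.e.\ on }\R^2.
\end{equation}

By symmetry, assume $s<t$, so that $a=F_\mu(s)-F_\nu(t)$. Put $q=F_\mu(s)\wedge(1-F_\nu(t))$. Since $|s|\vee|t|$ equals $-s$ or $t$, we have $q\le L^2$. Also,
\[
\gamma^2\le2\min\big\{F_\mu(s)+F_\nu(t),\ 2-F_\mu(s)-F_\nu(t)\big\}=4q-2a,
\]
which gives the first claim. If $a\ge-q$, then $\gamma^2\le6q$, and the second claim follows from the first bound in \eqref{eq:key}. If $a<-q$, then $\gamma^2\le6|a|$, and the second bound in \eqref{eq:key} gives $\E[\zeta_n]\le6\epsilon_n^2$. In this case we also have
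\[
\zeta_n=\big(F_{\mu_n}(s)-F_{\nu_n}(t)\big)_+\le F_{\mu_n}(s)\wedge\big(1-F_{\nu_n}(t)\big),
\]
so $\E[\zeta_n]\le2q$. The geometric mean of these two estimates completes the proof of \eqref{eq:dom}.

By the first claim and Minkowski's integral inequality, the integrals \eqref{eq:infl} converge absolutely $\mu$- and $\nu$-a.e., respectively, and
\[
\|f^\theta\|_{L^2(\mu)}+\|g^\theta\|_{L^2(\nu)}\le\int_{A_\theta}\gamma\,dm\le2\int L\,dm\qquad\text{for all }\theta .
\]
Hence $f\in L^2(\mu)$ and $g\in L^2(\nu)$. The same estimate holds with absolute values inside the integrals \eqref{eq:infl}. Together with $\E[\mu_n]\le2\mu$ and $\E[\nu_n]\le2\nu$, it justifies the uses of Fubini's theorem in the proof of Proposition~\ref{prop:lin}. By the second claim, that proof now applies with $\R^2$ in place of $Q$ and dominated convergence in place of bounded convergence.

Steps 1--4 of Appendix~\ref{app:thm} then carry over with two changes. In Step 2, $f\oplus g$ lies in the $L^2$ closure of the tangent space, which gives the same supremum. In Step 4, $T_n$ is the sum of two conditionally independent bootstrapped means of square integrable variables. For almost every data sequence, these converge in conditional law to $N(0,v_p^2)$ and $N(0,w_p^2)$ by the bootstrap CLT for the sample mean \cite[Theorem 23.4]{vdV98}. \qed

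\section{Proof of Proposition \ref{prop:gen}}\label{app:gen}

For $u>0$, let $\mathcal K_u=\{(\rho-\mu)/u:\rho\in\cP_0,\ \|\rho-\mu\|_\cF<\epsilon\}$, and define
\[
\delta_u\big((\rho-\mu)/u\big)=[\delta(\rho)-\delta(\mu)]/u .
\]
By (b), $\delta_u$ is well defined and $C$-Lipschitz on $\mathcal K_u$. By convexity, each $z=r(\rho-\mu)\in\mathcal K$ lies in $\mathcal K_u$ for all small $u$, and (c) gives $\delta_u(z)\to r\delta'_\mu(\rho-\mu)$. This limit is positively homogeneous and $C$-Lipschitz on $\mathcal K$. By completeness, it extends uniquely to a map on $\mathcal T$ with the same properties. Since $Z_n\in\mathcal K$ and $\mathcal T$ is closed, the portmanteau theorem gives $G\in\mathcal T$ a.s.

Fix $\eta>0$. By tightness, there is a finite set $N\subset\mathcal K$ with $\Prob(\dist(G,N)\ge\eta)\le\eta$. The portmanteau theorem gives $\limsup_n\Prob^*(\dist(Z_n,N)\ge\eta)\le\eta$. Let $u=n^{-1/2}$. For large $n$ we have $N\subset\mathcal K_u$, and $\dist(Z_n,N)<\eta$ implies both $Z_n\in\mathcal K_u$ and
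\[
\big\|\sqrt n\big(\delta(\mu_n)-\delta(\mu)\big)-\delta'_\mu(Z_n)\big\|=\|\delta_u(Z_n)-\delta'_\mu(Z_n)\|\le2C\eta+\max_{z\in N}\|\delta_u(z)-\delta'_\mu(z)\|.
\]
The maximum tends to zero and $\eta$ is arbitrary, which proves convergence in outer probability. The last assertion follows from the continuous mapping theorem and Slutsky's lemma. \qed

\end{document}
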